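# Family Morse homology and the Leray–Serre spectral sequence by acyclic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hutchings's theorem that the Morse spectral sequence of a smooth fibre bundle is its Leray–Serre spectral sequence. The proof uses no gluing and no compactified moduli spaces, and it computes no page of either spectral sequence. It produces a canonical filtered chain homotopy equivalence, whose existence Hutchings conjectured. We also show that the original statement needs a genericity hypothesis on the connection, and we supply one.

## 1. Statement

### The two complexes

Put $I=[-1,1]$. Let $C(Y)$ be the integral cubical singular chain complex of $Y$, in which *degenerate* cubes (those independent of some coordinate) are zero. For a bundle $Y\to B$, the *Serre filtration* $F_iC(Y)$ is spanned by the cubes whose projection to $B$ depends on at most $i$ coordinates. As in [H, §5], its spectral sequence is the Leray–Serre spectral sequence $LS^k$.

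We recall the construction of [H, §3]. A *family* consists of a smooth bundle $Z\to B$ with closed fibres, a connection $\nabla$, and a smooth function $f:Z\to\mathbb R$ whose restrictions $f_b$ to the fibres are Morse off a codimension one subvariety. The manifold $B$ need not be compact. We use only that each component of $B$ has one Morse fibre.

Let $a=(\sigma,g)$, where $\sigma:I^n\to B$ is smooth and $g$ is a fibrewise metric on $Z_a=\sigma^*Z$. On $Z_a$ consider the vector field
$$V=\xi+HW,\qquad W=\sum_\mu W_\mu\partial_\mu,\qquad W_\mu=x_\mu(1-x_\mu^2).$$
Here $\xi$ is the fibrewise negative gradient of $f$, and $H$ is horizontal lift. The zeros of $V$ are the fibrewise critical points over the centres of the faces of $I^n$. Those over $0$ are called *central*. The cube $a$ is *admissible* if $f$ is Morse over every such centre and the stable and unstable manifolds of $V$ meet transversely.

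Put $|p|=\dim W^u(p)$. Orient $W^u(p)$ by the coordinates of its face, followed by a fixed orientation of the fibrewise descending manifold. For admissible $a$, let $M(a)$ be the free graded group on the zeros, with
$$\delta p=\sum_{|q|=|p|-1}\#\{\text{flow lines from $p$ to $q$}\}\cdot q .$$
The signs are the usual intersection signs of a small sphere in $W^u(p)$ with $W^s(q)$, which is co-oriented by $W^u(q)$.

The *family Morse complex* $\mathfrak C$ is generated by the pairs $(a,p)$ with $a$ admissible and $p$ central, modulo those with $a$ degenerate. Its differential is $\delta$, where a zero $q$ over the centre of a face $a'$ is read as $(a',q)$. It is filtered by $\dim a$. Its spectral sequence is $E^k$ and its homology is $HF_*(Z)$.

A *filtered equivalence* is a filtered chain map with a filtered homotopy inverse, where the homotopies raise filtration by at most one [H, §1.2]. It induces isomorphisms on homology and on all pages from the second on [CE, XV.3].

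### Previous results

Hutchings's theorem [H, Theorem 5.1] states that $E^k\cong LS^k$ canonically for $k\ge2$, and that $HF_*(Z)\cong H_*(Z)$. His proof compactifies the unstable manifolds of $V$ as manifolds with corners. It uses that they are Serre fibrations over truncated cubes to choose coherent filtered fundamental chains. It then compares $E^2$ terms, using continuation maps, the Morse homology theorem and a Sard–Smale argument. He conjectures that $\mathfrak C$ and $C(Z)$ are filtered equivalent [H, §8.3].

I know of no other proof for this complex. Related theorems, for complexes built from a Morse function on the base, are due to Barraud–Cornea [BC], Oancea [O], Charette [Ch] and Barraud–Damian–Humilière–Oancea [BDHO, Theorem 7.2.1]; see also [CR, Appendix A]. These also use compactified unstable manifolds or the CW structure they define. For those foundations see [We, AM2].

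### A missing hypothesis

As printed, the theorem fails for some non-generic families.

**Example.** Take $Z=\mathbb R\times S^1\to\mathbb R$ with the trivial connection and $f_t(\theta)=t\cos\theta$. Let $\sigma:I\to\mathbb R$ have $\sigma(0)$ and $\sigma(1)$ of opposite signs. The minimum $\theta_0$ of $f_{\sigma(0)}$ is then the maximum of $f_{\sigma(1)}$. For every metric, $(0,1)\times\{\theta_0\}$ is a flow line between two zeros of index $1$, so it is not transverse. The same holds at the other end of $I$.

Thus $t$ has the same sign at both ends of every admissible $1$-cube. Counting generators over $t>0$ and over $t<0$ separately gives a surjection $HF_0(Z)\to\mathbb Z^2$. But $H_0(Z)=\mathbb Z$.

The gap is in [H, Proposition 3.4], which asserts that generic metrics give transversality. A flow line consisting of fibrewise critical points is unaffected by the metric.

Call $z\in Z$ *persistent* if all its parallel translates are fibrewise critical. Our hypothesis is:

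> **(G)** Parallel transport preserves the fibrewise Hessian at persistent points.

**For every bundle and every $f$, condition (G) holds on an open dense set of connections.** It is automatic if the base or the fibre has dimension zero. Otherwise, choose in each component of $B$ a Morse fibre $Z_b$ and a nonzero $w\in T_bB$. Near $Z_b$ the fibrewise critical set consists of finitely many local sections. Generically the horizontal lift of $w$ is tangent to none of them, and then there are no persistent points. Constant families with the trivial connection also satisfy (G).

### The result

**Theorem.** *Every family has a filtered chain map $\Psi:\mathfrak C\to C(Z)$, canonical up to filtration-preserving chain homotopy. Under (G), $\Psi$ is a filtered equivalence. In particular it induces canonical isomorphisms*

*(a) $E^k_{i,j}\cong LS^k_{i,j}$ of spectral sequences, for $k\ge 2$;*

*(b) $HF_*(Z)\cong H_*(Z)$.*

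The proof also covers every family for which Hutchings's transversality assertion is true (Remark 1). So it gives everything that the original proof establishes. The new contributions are the method, the filtered equivalence and the correction above.

The idea is as follows. Over one cube, $M(a)$ is the cellular complex of a canonical open filtration of $Z_a$. As functors of $a$, both $M(a)$ and the corresponding piece of Serre's complex are then projective resolutions of $C(Z_a)$. They are therefore naturally homotopy equivalent, and natural maps automatically preserve the filtrations. It remains only to show that there are enough admissible cubes.

The ingredients are classical. Filtrations by invariant manifolds go back to Thom and Smale [Sm1]; see [AM1] for the Morse complex as a cellular complex. Applying the Thom isomorphism to stable manifolds follows Atiyah–Bott [AB]. The complex $D$ below is Deligne's décalage. The treatment of degenerate cubes follows Eilenberg–MacLane [EM], and §5 is Eilenberg's deformation onto a subcomplex.

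## 2. One cube

The following two facts need only that $f$ is Morse over the centres of the faces.

**(V1)** *Every orbit converges to a zero at each end.* Put $L=f-\lambda\sum|x_\mu|$. Along orbits $\frac{d}{ds}|x_\mu|=|W_\mu|$. Hence for large $\lambda$,
$$\tfrac{d}{ds}L=-|\xi|^2+df(HW)-\lambda\sum|W_\mu|\le-|\xi|^2-\sum|W_\mu| .$$
So $L$ is a strict Lyapunov function on the compact space $Z_a$, and there are only finitely many zeros.

**(V2)** *The zeros are hyperbolic, and $W^u(p)$ and $W^s(p)$ project submersively onto the corresponding unstable and stable manifolds of $W$.* The linearisation at $p$ is block triangular, with diagonal blocks $DW$ and $-g^{-1}\mathrm{Hess}f$. This gives the claim near $p$, and the flow gives it everywhere. (To apply the stable manifold theorem, extend $V$ slightly beyond the cube.)

In particular, $W^u(p)$ lies over an open face and $W^s(p)$ is transverse to all faces. So a flow line over a face is transverse in $Z_a$ exactly when it is transverse over that face.

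An *operator* $\alpha:I^m\to I^n$ is a composite of coordinate projections and face inclusions. If $b$ is admissible, so is its pullback $b\alpha$. We have just seen this for faces, and a projection replaces $V$ by its product with $x(1-x^2)\partial_x$.

Let $\mathcal A$ be the category of admissible cubes, in which a morphism $a\to b$ is an operator $\alpha$ with $a=b\alpha$. The induced map $\alpha:Z_a\to Z_b$ commutes with the flows and does not raise the index of a zero. Define $\alpha_*p=\alpha(p)$ if $|\alpha(p)|=|p|$, and $\alpha_*p=0$ otherwise.

**Lemma 1.** *$M$ is a functor from $\mathcal A$ to chain complexes, and there are natural quasi-isomorphisms*
$$M(a)\longleftarrow D(a)\longrightarrow C(Z_a).$$

*Proof.* Put
$$U_k=\bigcup_{|p|\le k}W^s(p).$$
By (V1) these sets exhaust $Z_a$. By transversality the index drops strictly along nonconstant flow lines. Let $N$ be a compact neighbourhood of a zero $p$ containing no other zero. We claim:

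$(*)$ If a sequence of points of $W^s(q)$ converges to $p$ and their forward orbits leave $N$, then $|q|<|p|$.

Indeed, the exit times tend to infinity. A limit $y$ of the first exit points therefore has its backward orbit in $N$, so $y\in W^u(p)\setminus\{p\}$. The forward limit $p'$ of $y$ lies in $\overline{W^s(q)}$ and has $|p'|<|p|$. Either $p'=q$, or $|q|<|p'|$ by induction on the index. This proves $(*)$.

For $q\ne p$, claim $(*)$ shows that $\overline{W^s(q)}$ meets $W^s(p)$ only if $|q|<|p|$. Hence $U_k$ is open, and each $W^s(p)$ with $|p|=k$ is closed in it. For $q=p$, it shows that $W^s(p)$ agrees near $p$ with the local stable manifold, so $W^s(p)$ is embedded. It is contractible, because the flow carries each compact subset into the local stable manifold.

Thus $U_k\setminus U_{k-1}$ is a closed co-oriented submanifold of $U_k$ of codimension $k$, transverse to the faces, with contractible components. The Thom isomorphism gives
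$$H_m(U_k,U_{k-1})=\bigoplus_{|p|=k}H_{m-k}(W^s(p))=\begin{cases}M_k(a),&m=k,\\0,&m\ne k.\end{cases}\tag{1}$$
The coefficient of $p$ in a relative cycle is its intersection number with $W^s(p)$. So $p$ is represented by a small disc $\Delta_p\subset W^u(p)$ with boundary transverse to $V$. Each flow line from $p$ crosses $\partial\Delta_p$ once. The boundary map of the triple $(U_k,U_{k-1},U_{k-2})$ is therefore $\delta$. In particular the counts defining $\delta$ are finite, and $\delta^2=0$.

A morphism $\alpha$ preserves the sets $U_k$. If it preserves the index of $p$, it carries $\Delta_p$ to $\Delta_{\alpha(p)}$ with its orientation. Otherwise it carries $\Delta_p$ into $U_{|p|-1}$. So (1) is natural.

Now define
$$D_k(a)=\{c\in C_k(U_k):\partial c\in C_{k-1}(U_{k-1})\}.$$
This is a natural subcomplex of $C(Z_a)$, and $c\mapsto[c]$ is a natural chain map to $M(a)$. By definition,
$$H_k(D(a))=H_k(U_k)\big/\partial H_{k+1}(U_{k+1},U_k).$$
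As for cellular homology, (1) and the exact sequences of the pairs give $H_k(U_k)=\ker(\delta|M_k(a))$. So this quotient is $H_k(M(a))$. The same sequences identify it with $H_k(U_{k+1})=H_k(Z_a)$. ∎

## 3. All cubes

We use two textbook facts. All complexes are nonnegatively graded.

**(A1)** [W, §10.4] If $P$ is a complex of projectives in an abelian category, a quasi-isomorphism $X\to Y$ induces a bijection $[P,X]\to[P,Y]$ on homotopy classes of chain maps. A quasi-isomorphism between complexes of projectives is a homotopy equivalence.

**(A2)** (Acyclic models [EM].) Consider two functors from spaces to augmented chain complexes. Suppose both are acyclic on all cubes $I^m$, and in each degree are direct summands of sums of functors $\mathbb Z\mathrm{Map}(I^m,-)$. Then every natural augmentation-preserving chain map between them is a homotopy equivalence.

Degenerate cubes are handled by one observation. Let $e_\mu$, for $\mu$ in a finite set $J$, be commuting idempotent endomorphisms of an object $a$ of any category. Put
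$$P_{a,J}=\mathbb Z\mathrm{Hom}(a,-)\big/\langle\alpha:\alpha e_\mu=\alpha\text{ for some }\mu\in J\rangle .$$
The map $\alpha\mapsto\alpha\prod_{\mu\in J}(1-e_\mu)$ splits the quotient map. So $P_{a,J}$ is a direct summand of $\mathbb Z\mathrm{Hom}(a,-)$, and it is a projective functor by Yoneda's lemma. Below, $e_\mu$ sets the coordinate $x_\mu$ equal to $1$. Then $\alpha e_\mu=\alpha$ says that $\alpha$ is independent of $x_\mu$.

For an admissible $i$-cube $b$, let $K(b)\subset C(Z_b)$ be spanned by the singular cubes whose projection to $I^i$ is an operator. This is a subcomplex, natural in $b$.

**Lemma 2.** *The inclusion $K(b)\to C(Z_b)$ is a quasi-isomorphism.*

*Proof.* Trivialise $Z_b=I^i\times X$. Then $K(b)$ is the complex $K^i(X)$ spanned by pairs $(\alpha,w)$ of an operator $\alpha:I^n\to I^i$ and a map $w:I^n\to X$, modulo degenerate pairs.

Regard $K^i$ as a functor of an arbitrary space $X$. In degree $n$ it is a sum of functors $P_{I^n,J}$, one for each $\alpha$, where $J$ is the set of coordinates of which $\alpha$ is independent. If $X$ is a cube, the homotopy $(t,x)\mapsto(\alpha(x),\frac{1+t}2w(x))$ deforms $K^i(X)$ onto $K^i(\{0\})$. The latter is the cellular complex of $I^i$, which is acyclic.

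By (A2), the projection $K^i(X)\to K^0(X)=C(X)$ is a homotopy equivalence. It factors through the homotopy equivalence $C(I^i\times X)\to C(X)$, which proves the lemma. ∎

Let $\tilde B\to B$ be the bundle whose fibre over a point is the space of metrics on the corresponding fibre of $Z$. Let $\tilde Z\to\tilde B$ be the pullback of $Z$. An admissible cube is a particular singular cube in $\tilde B$. Let $C^{\rm adm}\subset C(\tilde Z)$ be spanned by the cubes whose projection to $\tilde B$ is admissible. Give both complexes the Serre filtration over $\tilde B$.

**Proposition 3.** *For every family there is a chain homotopy equivalence $\mathfrak C\to C^{\rm adm}$, canonical up to homotopy, for which all maps and homotopies preserve the filtration.*

*Proof.* Work in the abelian category of functors from $\mathcal A$ to abelian groups. Write $J(\cdot)$ for the set of coordinates of which the given data are independent.

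A zero in $Z_b$ is a central zero of a unique face of $b$. A morphism $a\to b$ is a face inclusion exactly when it depends on every coordinate in $J(a)$. Hence
$$M_n=\bigoplus_{(a,p)}P_{a,J(a)},\qquad a\text{ admissible},\ p\text{ central},\ |p|=n.$$
A generator of $K_n(b)$ is a morphism $a\to b$ with $\dim a=n$, together with a lift $v:I^n\to\tilde Z$ of $a$. Hence
$$K_n=\bigoplus_{(a,v)}P_{a,J(v)}.$$
So $M$ and $K$ are complexes of projectives. Lemmas 1 and 2 give quasi-isomorphisms
$$M\longleftarrow D\longrightarrow C(Z_\bullet)\longleftarrow K .$$
By (A1) these determine a natural homotopy equivalence $\Theta:M\to K$, uniquely up to natural homotopy.

Now take colimits over $\mathcal A$. The colimit of $P_{a,J}$ is $\mathbb Z$ if $J$ is empty, and $0$ otherwise. Therefore
$$\operatorname{colim}M=\mathfrak C,\qquad \operatorname{colim}K=C^{\rm adm}.$$
In both cases $F_i$ is the sum of the images of the functor's values on cubes of dimension at most $i$. For $K$, this holds because a cube depends on at most $i$ coordinates exactly when it has the form $b\alpha$ with $\dim b\le i$. Every natural map and every natural homotopy therefore preserves $F_i$. ∎

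Define $\Psi$ as the composite
$$\mathfrak C\longrightarrow C^{\rm adm}\hookrightarrow C(\tilde Z)\longrightarrow C(Z).\tag{2}$$
Linear interpolation to a fixed fibrewise metric deforms the bundle $\tilde Z\to\tilde B$ onto $Z\to B$. The associated chain homotopy adds one coordinate, so the last map in (2) is a filtered equivalence. Only the middle inclusion remains.

## 4. There are enough admissible cubes

**Lemma 4.** *Assume (G). A singular cube $(\sigma,g):I^n\to\tilde B$ whose proper faces are admissible is homotopic rel boundary to an admissible cube.*

*Proof.* Since $\tilde B\to B$ is a homotopy equivalence, we may homotope $\sigma$ rel boundary and take any metric with the given boundary values. Compatible smooth data on the faces of a cube extend smoothly near its boundary, so we may take $\sigma$ and $g$ smooth.

*Preparation.* Choose a point $b$, in the component of $B$ containing $\sigma$, with $f_b$ Morse. Choose a Morse–Smale metric for $f_b$ [Sm2]. This settles the case $n=0$.

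For each non-persistent critical point of $f_b$, take a path from $b$ along which its parallel translate becomes non-critical. Traverse these finitely many paths in turn, out and back. With pauses, this gives a smooth loop $c:[0,\frac12]\to B$ that is constant on $[0,\frac14]$. Homotope $\sigma$ so that $\sigma(x)=c(|x|)$ for $|x|\le\frac12$: first make it constant on a larger ball, then insert a path radially. Give the central fibre the chosen metric.

By (V2), flow lines in the central fibre and flow lines over the boundary are transverse. Every other flow line runs from a central zero $p$ to a zero $q$ over the boundary. It crosses the shell $R=\{\frac14<|x|<\frac12\}$ exactly once, because $|x|$ increases along it.

If such a flow line is fibrewise critical everywhere over $R$, then it is a horizontal lift of $c$ there. Its points there are then persistent, by the choice of $c$. By uniqueness of solutions, the whole flow line is horizontal and persistent. So, for every metric, there are two cases.

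*Case 1: the flow line is persistent.* Trivialise along it by parallel transport. By (G) the Hessian is a constant matrix $Q$. It is nondegenerate, and its index $j$ is the fibrewise index of both $p$ and $q$. Vertical tangent vectors evolve by $\dot v=-g_s^{-1}Qv$, so
$$\tfrac d{ds}\langle Qv,v\rangle=-2\langle g_s^{-1}Qv,Qv\rangle<0\qquad(v\ne0).$$
Hence no nonzero solution decays at both ends. The vertical subspaces of $TW^u(p)$ and $TW^s(q)$ thus meet only in zero. Their dimensions are $j$ and $\dim Z_b-j$, so they span the vertical space. Since $W^u(p)$ projects submersively to the cube, the flow line is transverse.

*Case 2: the flow line has a point over $R$ where $\xi\neq0$.* We vary $g$ over $R$ only; these metrics form a Baire space. Let $P$ be the open set of non-persistent points of $W^u(p)\cap\{|x|=\frac14\}$, and let $S=W^s(q)\cap\{|x|=\frac12\}$. Neither set depends on the variation. We need the map $\Phi_g:P\to Z_a|_{\{|x|=1/2\}}$, given by flowing across $R$, to be transverse to $S$.

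At a point where $\xi\ne0$, the variation $\dot\xi=-g^{-1}\dot g\,\xi$ can be any vertical vector. The resulting variation of $\Phi_g(z)$ is the integral of $\dot\xi$ along the orbit of $z$, transported by the linearised flow. By concentrating $\dot g$ near that point we approximate any vertical vector at $\Phi_g(z)$. The attainable vectors form a linear subspace, so all vertical vectors are attained. By (V2), varying $z$ supplies the base directions. Thus $(g,z)\mapsto\Phi_g(z)$ has surjective derivative everywhere.

Near a given $g$ and a compact subset of $P$, finitely many variations suffice for surjectivity. By the finite-dimensional parametric transversality theorem, transversality on given compact pieces of $P$ and $S$ is a dense condition on $g$. It is also open. Countably many pieces cover $P$ and $S$ for all $p$ and $q$, so Baire's theorem gives an admissible metric. ∎

## 5. Proof of the theorem

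For each singular cube $s$ in $\tilde B$, choose a homotopy $h_s:I\times I^n\to\tilde B$ from $s$ to an admissible cube. We require that it be stationary if $s$ is admissible, and that
$$h_{s\alpha}=h_s\circ(1\times\alpha)\quad\text{for all operators }\alpha.\tag{3}$$
This is done by induction on $n$. A degenerate cube is uniquely a projection followed by a nondegenerate cube, so (3) dictates its homotopy. For a nondegenerate cube that is not admissible, extend the homotopies of its faces by the homotopy extension property, and correct the end cube rel boundary by Lemma 4.

Next, for each singular cube $u$ in $\tilde Z$, lying over $s$, choose a lift $\tilde h_u$ of $h_s$ starting at $u$. The same induction, with the relative homotopy lifting property, makes these lifts satisfy (3) and be stationary when $s$ is admissible. Let $r(u)$ be the end cube of $\tilde h_u$.

By (3), $r:C(\tilde Z)\to C^{\rm adm}$ is a chain map, and it is the identity on $C^{\rm adm}$. Also $u\mapsto\tilde h_u$ is a chain homotopy between $r$ and the identity. If $s$ depends on at most $i$ coordinates, then by (3) so does the end of $h_s$, and $h_s$ itself depends on at most $i+1$. So $r$ preserves the filtration, and the homotopy raises it by at most one.

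All three maps in (2) are therefore filtered equivalences, and so is $\Psi$. Statements (a) and (b) follow. The isomorphisms are canonical because the only choice in (2) is $\Theta$, which is unique up to natural homotopy. ∎

## 6. Remarks

**1. The role of (G).** It is used only in Lemma 4, to extend an admissible boundary metric over a smooth cube with Morse central fibre. That extension is what [H, Proposition 3.4] asserts. So the theorem also holds, with the same proof, for every family for which that assertion is true.

**2. A version with no hypothesis.** One can instead let each cube carry its own connection, as it already carries its own metric. Enlarge the fibre of $\tilde B$ over $b$ to include a splitting of $TZ|_{Z_b}\to T_bB$. The fibres remain convex, and §§2, 3 and 5 are unchanged. In Lemma 4, use over $|x|\le\frac12$ a fixed connection without persistent points, so that Case 1 never occurs. (If the base or fibre has dimension zero, the connection is unique and (G) holds.) For this version of $\mathfrak C$ the theorem holds for every family.

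**3. The map on $E^2$.** Our isomorphism is the one described in [H]. The first pages of $\mathfrak C$ and $C^{\rm adm}$ are sums, over nondegenerate admissible cubes, of the Morse homology and the singular homology of the central fibre. The face components of $d^1$ are continuation and parallel transport, with the same signs. By naturality, $\Theta$ respects the summands and commutes with each face component.

On a vertex, $\Theta$ induces the classical isomorphism from Morse to singular homology, which intertwines continuation and parallel transport. By induction on dimension it induces that isomorphism on every summand. So on $E^2$, the map $\Psi$ is induced by the classical isomorphism of local coefficient systems.

## References

- [AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983).
- [AM1] A. Abbondandolo, P. Majer, *A Morse complex for infinite dimensional manifolds, Part I*, arXiv:math/0309020.
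- [AM2] A. Abbondandolo, P. Majer, *Stable foliations and CW-structure induced by a Morse–Smale gradient-like flow*, arXiv:2003.07134.
- [BC] J.-F. Barraud, O. Cornea, *Lagrangian intersections and the Serre spectral sequence*, Ann. of Math. 166 (2007).
- [BDHO] J.-F. Barraud, M. Damian, V. Humilière, A. Oancea, *Morse homology with DG coefficients*, arXiv:2308.06104.
- [CE] H. Cartan, S. Eilenberg, *Homological Algebra*, Princeton, 1956.
- [Ch] F. Charette, *Floer homology of fibrations I: Representing flow lines in Moore path spaces*, arXiv:1709.03557.
- [CR] J. Clivio, R. Riegel, *An $A_\infty$-algebra structure for enriched Morse complexes*, arXiv:2611.25890.
- [EM] S. Eilenberg, S. MacLane, *Acyclic models*, Amer. J. Math. 75 (1953).
- [H] M. Hutchings, *Floer homology of families I*, Algebr. Geom. Topol. 8 (2008); arXiv:math/0308115.
- [O] A. Oancea, *Fibered symplectic cohomology and the Leray–Serre spectral sequence*, arXiv:math/0503193.
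- [Sm1] S. Smale, *Morse inequalities for a dynamical system*, Bull. Amer. Math. Soc. 66 (1960).
- [Sm2] S. Smale, *On gradient dynamical systems*, Ann. of Math. 74 (1961).
- [W] C. Weibel, *An Introduction to Homological Algebra*, Cambridge, 1994.
- [We] K. Wehrheim, *Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing*, arXiv:1205.0713.
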